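# Noise-induced stabilization in every dimension, and exact tails for planar polynomial flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider elliptic SDEs in $\mathbb R^d$ whose drift is asymptotically homogeneous of degree $n+1>1$ and induces a hyperbolic, possibly chaotic, flow on the sphere at infinity. Apart from one borderline case, we decide when the solution explodes. In the stable case we prove uniform exponential ergodicity and determine exactly which stationary moments are finite. This contains the main theorem of Herzog and Mattingly on complex polynomial drifts. For their equation we also find the exact asymptotics of the stationary density, prove convergence to it in uniform relative error, and prove the law of large spikes that they predicted.

## 1. Results

### 1.1 What was known

Herzog and Mattingly [1, 2] studied
$$dZ_t=\big(Z_t^{n+1}+F(Z_t,\bar Z_t)\big)\,dt+\sigma\,dW_t.\tag{1}$$
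Here $n\ge1$ is an integer, $F$ is a polynomial of degree at most $n$, $\sigma>0$, and $W$ is a complex Brownian motion. (A nonzero leading coefficient can be scaled to 1.) They proved the following.

- $Z$ does not explode and has a unique invariant probability $\mu$, with a smooth positive density $\rho$.
- $\mu$ has a moment of order $\gamma$ if and only if $\gamma<2n$, and $\rho(z)\ge c|z|^{-2n-2}$ for large $|z|$.
- Convergence to $\mu$ is uniformly exponential in weighted total variation, for certain weights of order $|z|^\alpha$, $\alpha<n$, away from the explosive directions.

They argued heuristically that $\rho$ has exact order $|z|^{-2n-2}$ and that spikes of height $R$ have mean spacing $cR^n$ [1, §2]. In [2, §9] they proposed as further problems the spike law, other homogeneous leading terms, state-dependent noise, and higher dimensions, where the dynamics may be chaotic.

To my knowledge these remain the best results on these questions for (1), with one exception. For the Riccati drift $-z^2-z$, Gawędzki, Herzog and Wehr [3] showed by linearization that $(1+|z|^2)^2\rho$ is smooth and positive on the Riemann sphere. Related work treats particular planar families [4–7], a particular system in $\mathbb C^2$ [8], or strong multiplicative noise designed to prevent explosion [9].

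### 1.2 A theorem in every dimension

Let $d\ge2$, let $n>0$ be real, and write $\langle x\rangle=(1+|x|^2)^{1/2}$. Consider the Itô equation
$$dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t\quad\text{in }\mathbb R^d,$$
with generator $\mathcal L$ and semigroup $P_t$.

**(A)** The coefficients are smooth and $\sigma\sigma^T\ge c\langle x\rangle^{-K_0}I$ for some $c,K_0>0$. There are $\delta>0$ and a smooth field $b_0$ on $\mathbb R^d\setminus\{0\}$, positively homogeneous of degree $n+1$, such that for $|x|\ge1$ and all multi-indices $\alpha$,
$$|\partial^\alpha(b-b_0)|\le C_\alpha|x|^{n+1-\delta-|\alpha|},\qquad|\partial^\alpha\sigma|\le C_\alpha|x|^{1+n/2-\delta-|\alpha|}.$$

Every polynomial drift of degree at least 2 with nondegenerate additive noise satisfies (A). On the unit sphere $\mathbb S$ put
$$a(\theta)=b_0(\theta)\cdot\theta,\qquad v(\theta)=b_0(\theta)-a(\theta)\theta,$$
and let $\phi_t$ be the flow of $v$.

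**(H)** The flow $\phi_t$ satisfies Axiom A and the strong transversality condition.

This includes all Morse–Smale flows and allows horseshoes and hyperbolic strange attractors.

For an attractor $\Lambda$ of $\phi_t$, let $\bar a_\Lambda$ be the mean of $a$ under its Sinai–Ruelle–Bowen (SRB) measure. For a sink or a stable cycle this is the time average of $a$. For an ergodic invariant probability $\nu$ of $\phi_t$, let $h(\nu)$ be its entropy and $\chi(\nu)$ the sum of its positive Lyapunov exponents, with multiplicity. Define
$$\kappa=\inf\Big\{\frac{\chi(\nu)-h(\nu)}{\nu(a)}:\ \nu\text{ ergodic},\ \nu(a)>0\Big\},\qquad\inf\emptyset=\infty.$$

**Theorem A.** *Assume (A) and (H).*

*(i) If $\bar a_\Lambda>0$ for some attractor, then $X$ explodes with positive probability from every starting point.*

*(ii) If $\bar a_\Lambda<0$ for every attractor, then $\kappa>0$, $X$ does not explode, and it has a unique invariant probability $\mu$. This measure has a smooth positive density, and*
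$$\int\langle x\rangle^\gamma\,d\mu<\infty\iff\gamma<n+\kappa.$$
*For each $\gamma<n+\kappa$ there are $C,c>0$ such that, for all probabilities $\nu_1,\nu_2$ and all $t\ge1$,*
$$\int\langle x\rangle^\gamma\,d|\nu_1P_t-\nu_2P_t|\le Ce^{-ct}\|\nu_1-\nu_2\|_{TV}.\tag{2}$$

**Examples.** For $d=2$, (H) says only that the zeros of $v$ are simple, which is generic. If $v$ has zeros, the condition in (ii) is that $a<0$ at each zero with $v'<0$. Then $\kappa=\min v'/a$ over the zeros with $a>0$.

- For (1), $a=\cos n\theta$ and $v=\sin n\theta$. Thus $\kappa=n$, and we recover the threshold $2n$.
- The leading term $z^k\bar z^j$ is stable for $k\ge j+2$, with threshold $2k-2$. It is explosive for $k\le j$.
- For the leading term $(-\alpha_1x^2+y^2,-\alpha_2xy)$ of [4], with $\alpha_2>\alpha_1>0$, the threshold is $\alpha_2/\alpha_1$.
- For the leading term $(x^2-|y|^2,2xy)$ on $\mathbb R\times\mathbb R^{d-1}$, the threshold is $d$.

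The theorem does not cover degenerate noise or the borderline case $\max_\Lambda\bar a_\Lambda=0$.

### 1.3 Exact results for equation (1)

Let $p_t(x,z)$ be the transition density of (1). The noiseless equation has a distinguished orbit arriving from infinity in each direction $(2j+1)\pi/n$. For large $r$ it is a graph $\theta=\Theta_j(r)$, constructed in §4.3.

Let $T_R=\inf\{t:|Z_t|\ge R\}$. As in [1, §2.4], fix $r_*>0$ and define the spike times $T^i$ by $S^0=0$ and
$$T^i=\inf\{t\ge S^{i-1}:|Z_t|\ge R\},\qquad S^i=\inf\{t\ge T^i:|Z_t|\le r_*\}.$$

**Theorem B.** *Equation (1) has the following properties.*

*(a) $c\langle z\rangle^{-2n-2}\le\rho(z)\le C\langle z\rangle^{-2n-2}$, and*
$$\sup_{x,z\in\mathbb C}\Big|\frac{p_t(x,z)}{\rho(z)}-1\Big|\le Ce^{-ct}\qquad(t\ge1).$$

*(b) There are constants $c_j>0$, $j\in\mathbb Z/n\mathbb Z$, such that as $r\to\infty$, uniformly for $2\pi j/n\le\theta\le2\pi(j+1)/n$,*
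$$r^{2n+2}\rho(re^{i\theta})=c_j+(c_{j+1}-c_j)\,\mathcal N\Big(\frac{\sqrt{3n+2}}{\sigma}\,r^{1+n/2}\big(\theta-\Theta_j(r)\big)\Big)+o(1).$$
*Here $\mathcal N$ is the standard normal distribution function. In particular,*
$$\mu(|z|>R)\sim\frac{\pi\lambda}{2n}R^{-2n},\qquad\text{where }\lambda=\frac2n\sum_jc_j.$$

*(c) As $R\to\infty$, locally uniformly in the starting point, $\lambda R^{-n}T_R$ converges in law to a standard exponential variable, and $\mathbb ET_R\sim R^n/\lambda$. The gaps $\lambda R^{-n}(T^{i+1}-T^i)$, $i\ge1$, converge jointly to independent standard exponentials, and their means tend to 1.*

Part (a) gives uniform exponential convergence for every weight in $L^1(\mu)$, the largest possible class. If $n=1$, or by symmetry if $F=0$, all $c_j$ coincide, so $|z|^{2n+2}\rho(z)$ has a limit.

### 1.4 Method

No global Lyapunov function is constructed. After a time change, the stochastic flow near infinity is a small perturbation of a deterministic map. We estimate, for each noise path, the volume of initial points that travel far.

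Lemmas 1 and 2 are versions, for non-autonomous perturbations, of the volume estimates of Bowen–Ruelle [10] and Kifer–Newhouse [13]. They are used as in the large deviation theory of [14]. Our use of transversality follows Mañé [15]. Radial averages over angular attractors also govern singular homogeneous ODEs [16]. The idea of using an adjoint diffusion in §4 comes from the lower bound in [2].

Constants $c,C>0$ may change from line to line.

## 2. Two volume lemmas

### 2.1 Hyperbolic flows

We use the following standard consequences of (H); see [10, 11], and also [12] for (3).

**(F1)** The nonwandering set $\Omega$ is a finite disjoint union of basic sets, among which we count the equilibria. Over $\Omega$ there is a hyperbolic splitting $E^s\oplus\mathbb Rv\oplus E^u$ with some rate $\lambda_0>0$. Every tangent vector at every point of $\mathbb S$ is a sum $w^s+cv+w^u$, $c\in\mathbb R$, with $|D\phi_tw^s|+|D\phi_{-t}w^u|=O(e^{-\lambda_0t})$ as $t\to\infty$.

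**(F2)** The function $J=\frac d{dt}\big|_{t=0}\log\det(D\phi_t|_{E^u})$ is Hölder on $\Omega$, and $\nu(J)=\chi(\nu)$ for ergodic $\nu$. On a basic set $\Lambda$, the pressure of $pa-J$ is
$$\mathcal P_\Lambda(p)=\sup\{h(\nu)-\chi(\nu)+p\,\nu(a):\nu\text{ ergodic on }\Lambda\}.$$
A unique $\nu$ attains the supremum. For some $r\in(0,1)$ it satisfies, for all $\theta\in\Lambda$ and all $N$,
$$\nu\{\theta':\operatorname{dist}(\phi_k\theta',\phi_k\theta)\le2r,\ k=0,\dots,N\}\le C\exp\int_0^N\big(pa-J-\mathcal P_\Lambda(p)\big)(\phi_t\theta)\,dt.\tag{3}$$

**(F3)** $\mathcal P_\Lambda(0)\le0$, with equality exactly for attractors. An attractor satisfies $\mathcal P_\Lambda'(0)=\bar a_\Lambda$. It has a compact neighbourhood $U_\Lambda$, meeting no other basic set, with $\phi_1U_\Lambda\subset\operatorname{int}U_\Lambda$.

Put $\mathcal P=\max_\Lambda\mathcal P_\Lambda$, a convex function. Suppose that all $\bar a_\Lambda<0$. By (F3), $\mathcal P(p)<0$ for small $p>0$, so $\kappa>0$. By the definition of $\kappa$ and the inequality $h\le\chi$, we have $\mathcal P(p)\le0$ for $0\le p\le\kappa$ and $\mathcal P(p)>0$ for $p>\kappa$. Convexity gives
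$$\mathcal P<0\text{ on }(0,\kappa),\qquad\mathcal P(\kappa)=0\text{ if }\kappa<\infty.\tag{4}$$

Identify $x=e^u\theta\ne0$ with $(u,\theta)$ in the cylinder $\mathcal C=\mathbb R\times\mathbb S$. Give $\mathcal C$ the product metric and its volume $m$. Let $f_s$ be the flow of $b_0(x)/|x|^n$, and let $f=f_1$. Then
$$f(u,\theta)=(u+A(\theta),\phi_1\theta),\qquad A(\theta)=\int_0^1a(\phi_t\theta)\,dt.$$
Given maps $g_1,g_2,\dots$ and $y\in\mathcal C$, write $y_k=(u_k,\theta_k)=g_k\circ\dots\circ g_1(y)$.

### 2.2 The upper bound

**Lemma 1.** *Let $(U,\mathcal P_U)$ be either $(\mathbb S,\mathcal P)$, or $(U_\Lambda,\mathcal P_\Lambda)$ for an attractor $\Lambda$. Let $p\in\mathbb R$ and $\eta>0$. There are $\varepsilon,C>0$ with the following property. If all $g_k:\mathcal C\to\mathcal C$ are within $C^1$-distance $\varepsilon$ of $f$, then for all $u_*$ and $N$,*
$$\int_{(u_*-1,u_*+1)\times U}e^{p(u_N-u_*)}\,dm(y)\le Ce^{(\mathcal P_U(p)+\eta)N}.$$

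*Proof.* It suffices to prove the bound with $(d+3)\eta$ in place of $\eta$, for $\eta<\lambda_0$.

**Step 1: linear algebra.** For a sequence $M=(M_0,\dots,M_{N-1})$ of $d\times d$ matrices, define
$$D_M(w_0,\dots,w_N)=(w_k-M_{k-1}w_{k-1})_{k=1}^N,\qquad G_Mw=(w,M_0w,\dots,M_{N-1}\cdots M_0w).$$
Put $\mathcal J(M)=\det(G_M^TG_M)^{1/2}\ge1$. Write $G_M=\binom IH$. Since $D_MG_M=0$, we have $D_M=T\,(-H\ \ I)$, where $T$ is triangular with unit diagonal. Therefore
$$\det(D_MD_M^T)=\det(I+HH^T)=\mathcal J(M)^2.$$

Call $M$ *$c_0$-regular* if $\|M_k\|\le1/c_0$ for all $k$ and $D_MD_M^T\ge c_0^2$. Cut such a sequence into consecutive pieces $M',M''$. Then $D_{M'}D_{M'}^T$ and $D_{M''}D_{M''}^T$ are the two diagonal blocks of $D_MD_M^T$, so both pieces are regular.

The matrix $D_MD_M^T$ is block tridiagonal, so it differs from the direct sum of these two blocks by rank at most $2d$. Both matrices have spectrum in $[c_0^2,(1+1/c_0)^2]$. Hence
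$$\log\mathcal J(M)\ge\log\mathcal J(M')+\log\mathcal J(M'')-C_1,\qquad C_1=C_1(c_0,d).\tag{5}$$

**Step 2: transversality gives regularity.** Along an orbit of $f$ over $(\phi_k\theta)_{k\in\mathbb Z}$, put $M_k(\theta)=e^{-\eta}Df(\phi_k\theta)$. This makes sense because $Df$ does not depend on $u$.

We claim that $\xi_k=M_k^T\xi_{k+1}$ has no nonzero bounded solution on $\mathbb Z$. Indeed, $\xi_k\cdot w_k$ is constant whenever $w_{k+1}=M_kw_k$. Taking $w_k=e^{-\eta k}\partial_u$ and letting $k\to\infty$ gives $\xi_k\perp\partial_u$ for all $k$. So $\xi_k\cdot e^{-\eta k}D\phi_kw$ is constant for every $w\in T_\theta\mathbb S$. It tends to zero as $k\to\infty$ for $w=w^s+cv$, and as $k\to-\infty$ for $w=w^u$. By (F1), $\xi=0$.

Consequently there is an integer $l$ such that, for every $\theta$ and every sequence $\xi$,
$$|\xi_0|\le\tfrac14\max_{|k|\le l}|\xi_k|+l\max_{-l\le k<l}|\xi_k-M_k^T\xi_{k+1}|.$$
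Otherwise, normalize counterexamples by $|\xi_0|=1$ and let $l\to\infty$. A subsequence converges to a nonzero bounded solution.

The inequality persists, with $\frac12$ in place of $\frac14$, if each matrix changes by at most $1/(4l)$. Suppose that every window of at most $2l$ terms of a finite sequence $M$ is this close to a segment of some $(M_k(\theta))$, in suitable orthonormal frames. Extend $\xi=(\xi_1,\dots,\xi_N)$ by zero, so that $(D_M^T\xi)_k=\xi_k-M_k^T\xi_{k+1}$. Matrices outside the original range act only on zero and may be chosen freely. Iterating the inequality gives
$$|\xi_k|\le l\sum_{i\ge0}2^{-i}\max_{|j-k|\le(i+1)l}|(D_M^T\xi)_j|.$$
Taking $\ell^2$ norms shows that $M$ is $c_0$-regular, with $c_0$ independent of $N$.

**Step 3: the volume of one itinerary.** Choose an integer $L_0\ge2C_1/\eta$ and define the continuous function
$$\psi(\theta)=L_0^{-1}\log\mathcal J\big(M_0(\theta),\dots,M_{L_0-1}(\theta)\big).$$
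Let $r$ be small and $\varepsilon\le r$. Given $\bar\theta_0,\dots,\bar\theta_N\in\mathbb S$, let $\mathcal Z$ be the open set of $y$ with $|u_0-u_*|<1$ and $\operatorname{dist}(\theta_k,\bar\theta_k)<r$ for $0\le k\le N$. We show that
$$m(\mathcal Z)\le C\exp\Big(\eta N-\sum_{k<N}\psi(\bar\theta_k)\Big).\tag{6}$$

Assume $\mathcal Z\neq\emptyset$. At time $k$ use the chart $(u,\exp_{\bar\theta_k}^{-1}\theta)$. In these charts $Dg_{k+1}$ oscillates by at most $Cr$ on the convex set $\mathbb R\times B(0,r)$.

For $y\in\mathcal Z$ put $M(y)=(e^{-\eta}Dg_{k+1}(y_k))_{k<N}$. Windows of any fixed length in $M(y)$ are within $O(r)$ of those along a true orbit, up to orthogonal changes of frame. For small $r$, Step 2 shows that $M(y)$ is $c_0$-regular. Cut it into blocks of length $L_0$, apply (5), and average over the $L_0$ possible offsets. For small $r$ this gives
$$\log\mathcal J(M(y))\ge\sum_{k<N}\psi(\bar\theta_k)-\eta N-C.\tag{7}$$

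In the charts, set $\Gamma(y)=(e^{-\eta k}y_k)_{k=0}^N$, so that $D\Gamma(y)=G_{M(y)}$. Fix $y^0\in\mathcal Z$, and let $\Pi$ be the orthogonal projection onto the $d$-dimensional space $\ker D_{M(y^0)}$.

Let $w$ be either a difference $\Gamma(y)-\Gamma(y')$ with $y,y'\in\mathcal Z$, or a vector in the range of $D\Gamma(y)$. The oscillation bound gives $\|D_{M(y^0)}w\|\le Cr\|w\|$. By regularity, $\|w-\Pi w\|\le Cc_0^{-1}r\|w\|\le\frac12\|w\|$ for small $r$.

Thus $\Pi\Gamma$ is injective on $\mathcal Z$, and its Jacobian is at least $2^{-d}\mathcal J(M(y))$. Its image has diameter bounded independently of $N$, because $|y_k-y_k'|\le C(1+k)$. The change of variables formula and (7) give (6).

**Step 4: summation.** The quantity $\mathcal J(M)$ is at least the product of any number of the singular values of $M_{N-1}\cdots M_0$. Also, $D\phi_{L_0}$ is a diagonal block of $Df^{L_0}$. Hence, on $\Omega$,
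$$\psi\ge L_0^{-1}\int_0^{L_0}J\circ\phi_t\,dt-d\eta.$$
Every $\phi_1$-invariant probability $\nu$ on $U$ is carried by $\Omega\cap U$, and $\int_0^1(\phi_t)_*\nu\,dt$ is flow-invariant with the same entropy. By the variational principle, the pressure of $\Psi=pA-\psi$ for $\phi_1|_U$ is at most $\mathcal P_U(p)+d\eta$. So there are an integer $L$ and a maximal $(L,r/2)$-separated set $E\subset U$ with
$$\sum_{\theta\in E}\exp\sum_{k<L}\Psi(\phi_k\theta)\le e^{L(\mathcal P_U(p)+(d+1)\eta)}.$$

Decrease $\varepsilon$ so that perturbed orbits starting over $U$ stay over $U$, and each of their segments of length $L$ stays at distance less than $r/2$ from a true orbit. For $N=iL-1$, the domain of integration is then covered by the sets $\mathcal Z$ whose itineraries are concatenations of $i$ orbit segments of length $L$ starting in $E$.

On each such set, $|u_N-u_*-\sum_{k<N}A(\bar\theta_k)|\le1+CrN$. We may assume that $r$ was chosen with $C|p|r\le\eta$. Summing (6) over itineraries proves the bound for these $N$. Other $N$ follow because the increments of $u_k$ are bounded. ∎

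### 2.3 The lower bound

**Lemma 2.** *Let $\Lambda$ be a basic set and let $\beta,r>0$. There are $\varepsilon,c>0$ with the following property. Let $\bar y_k=(\bar u_k,\bar\theta_k)$ be an $f$-orbit in $\mathbb R\times\Lambda$. Suppose that each $g_k$ is within $C^1$-distance $\varepsilon e^{-\beta k}$ of $f$ on the unit ball about $\bar y_{k-1}$. Then for all $N$,*
$$m\{y:\operatorname{dist}(y_k,\bar y_k)<r,\ 0\le k\le N\}\ge c\exp\Big(-\int_0^NJ(\phi_s\bar\theta_0)\,ds\Big).$$

*Proof.* We may assume $\beta\le\lambda_0/2$. All estimates below are uniform in $N$ and in the orbit.

Over $\Lambda$ there is a continuous $Df$-invariant splitting $\hat E^s\oplus E^c\oplus\hat E^u$, where $E^c=\mathbb R\times\mathbb Rv$ and
$$\hat E^s=\Big\{\Big(-\int_0^\infty D(a\circ\phi_t)w\,dt,\ w\Big):w\in E^s\Big\},\quad\hat E^u=\Big\{\Big(\int_{-\infty}^0D(a\circ\phi_t)w\,dt,\ w\Big):w\in E^u\Big\}.$$
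The maps $Df^k|_{\hat E^s}$ and $Df^{-k}|_{\hat E^u}$ have norm $O(e^{-\lambda_0k})$, and $Df^{\pm k}|_{E^c}$ is bounded. Let $\pi^s,\pi^c,\pi^u$ be the projections, extended to the ambient $\mathbb R^{1+d}$ by zero on the normal line.

Fix a small $r_1>0$ and put $\varepsilon=r_1^2$. Let $\alpha=(\alpha^s,\alpha^c,\alpha^u)$ range over the closed $r_1$-ball in $\hat E^s(\bar y_0)\times E^c(\bar y_N)\times\hat E^u(\bar y_N)$. Write $\alpha^c=(s,tv(\bar\theta_N))$, with $t=0$ if $\Lambda$ is an equilibrium. Let $z_k$ be the $f$-orbit with $z_N=(\bar u_N+s,\phi_t\bar\theta_N)$. Then $z_k=(\bar u_k+O(r_1),\phi_t\bar\theta_k)$ for every $k$.

Write $y_k=\exp_{z_k}w_k$. The orbit equation becomes
$$w_k=Df(z_{k-1})w_{k-1}+R_k(w_{k-1}),$$
where
$$|R_k(w)|\le C(\varepsilon e^{-\beta k}+|w|^2),\qquad\|DR_k(w)\|\le C(\varepsilon e^{-\beta k}+|w|).$$
Using the projections along $z$, impose the conditions
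$$\pi^sw_0=\pi^s\alpha^s,\qquad\pi^cw_{\lfloor N/2\rfloor}=0,\qquad\pi^uw_N=\pi^u\alpha^u.$$

Use the norm $\|w\|=\max_k|w_k|/e_k$, where $e_k=e^{-\beta\min(k,N-k)}$. For a given forcing $(R_k)$, solve the linear problem by summing the stable part forward from $0$, the unstable part backward from $N$, and the central part outward from $\lfloor N/2\rfloor$. Geometric series give $\|w\|\le C(r_1+\|R\|)$.

For small $r_1$, the contraction principle now gives a solution of the nonlinear problem. It is continuous in $\alpha$ and satisfies $|w_k|\le Cr_1e_k$ and $|\pi^cw_N|\le Cr_1^2$. Its initial point $y(\alpha)$ lies in the set to be measured.

With projections now taken along $\bar y$, define
$$\Xi(y)=\big(\pi^s\exp_{\bar y_0}^{-1}y,\ \pi^c\exp_{\bar y_N}^{-1}y_N,\ \pi^u\exp_{\bar y_N}^{-1}y_N\big).$$
We have $\exp_{\bar y_0}^{-1}z_0\in E^c+O(r_1^2)$ and $\exp_{\bar y_N}^{-1}z_N=\alpha^c+O(r_1^2)$. Continuity of the projections then gives $\Xi(y(\alpha))=\alpha+o(r_1)$. By Brouwer's theorem, for small $r_1$ these values cover the ball of radius $r_1/2$.

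It remains to bound the Jacobian of $\Xi$. Let $j=\dim E^c+\dim E^u$. Along $z$, the norm of the $j$th exterior power of any iterate $Df^k$ is at most $C$ times the unstable Jacobian of that orbit segment. Also $\sum_k\|DR_k(w_{k-1})\|\le C$. The discrete Gronwall inequality therefore gives, at $y(\alpha)$,
$$|\det D\Xi|\le C\big\|{\textstyle\bigwedge^j}D(g_N\circ\dots\circ g_1)\big\|\le C\exp\int_0^NJ(\phi_s\bar\theta_0)\,ds.$$
The area formula finishes the proof. ∎

## 3. Proof of Theorem A

### 3.1 Time change and two standard estimates

Choose a smooth $\omega>0$ equal to $|x|^n$ for $|x|\ge1$, and let
$$dY_s=(b/\omega)(Y_s)\,ds+(\sigma/\sqrt\omega)(Y_s)\,dW_s.$$
These coefficients have bounded derivatives. So $Y$ generates a global smooth stochastic flow [17], and $\mathbb E_x\sup_{s\le1}|Y_s|^q\le C_q\langle x\rangle^q$. The process $X$ is $Y$ run with the clock $dt=\omega(Y_s)^{-1}ds$. It explodes exactly when $\int_0^\infty\omega(Y_s)^{-1}ds<\infty$. By ellipticity, both processes have smooth positive transition densities.

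Let $\Phi_{k,s}$ be the flow of $Y$ from time $k-1$ to time $k-1+s$, and put $\Phi_k=\Phi_{k,1}$. For $j\ge1$ define the event
$$\mathcal G_{k,j}=\Big\{\sup_{s\le1}\big\|e^{-j}\Phi_{k,s}(e^j\,\cdot)-f_s\big\|_{C^1(e^{-2}\le|x|\le e^2)}\le e^{-\delta j/2}\Big\}.$$
The first estimate is
$$\mathbb P(\mathcal G_{k,j}^c)\le C_Me^{-Mj}\quad\text{for every }M.\tag{8}$$

To prove it, note that by (A) the rescaled coefficients differ from $(b_0/|x|^n,0)$ by $O(e^{-\delta j})$, with all derivatives, on any fixed annulus. Cut them off outside an annulus containing the deterministic trajectories in its interior. The Burkholder and Gronwall inequalities bound every $L^q$ norm of the difference of the flows, and of its first two spatial derivatives, by $C_qe^{-\delta j}$. These bounds include the supremum over $s\le1$. Sobolev embedding and Markov's inequality give (8) for the cut-off flow. For large $j$, on the good event the cutoff is never reached.

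The second estimate concerns smooth $w\ge0$ solving $\partial_tw=\mathcal Lw$ or $\partial_tw=(\omega^{-1}\mathcal L)^*w$ on $(0,1]\times\mathbb R^d$. There is $K_1$ such that
$$w(t,x)\le C\langle x\rangle^{K_1}\int_0^1\!\!\int_{B(x,1)}w\qquad(\tfrac12\le t\le1).\tag{9}$$
Indeed, substitute $x'=x+r(\sigma\sigma^T(x))^{1/2}\xi$ and $t'=t+r^2s$, using $\sigma/\sqrt\omega$ for the second equation. Take $r=c\langle x\rangle^{-K}$ with $K$ large. By (A), the equation becomes uniformly parabolic on the unit cylinder, with coefficients bounded in $C^1$ independently of $x$. The local maximum principle [18] bounds the value at the top centre of this cylinder by a constant times the integral over it. This is (9).

In particular, the density of $Y_1$ at $y$ is at most $C\langle y\rangle^{K_1}$, whatever the starting point.

Finally, choose a smooth partition of unity $\sum_j\chi_0(u-j)=1$ with $\chi_0$ supported in $(-1,1)$. For a large integer $\ell$ define, in Euclidean coordinates,
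$$g_k(x)=f(x)+\sum_{j\ge\ell}\mathbf 1_{\mathcal G_{k,j}}\,\chi_0(\log|x|-j)\big(\Phi_k(x)-f(x)\big).\tag{10}$$
These random maps are i.i.d., and on $\mathcal C$ they are always within $C^1$-distance $Ce^{-\delta\ell/2}$ of $f$.

For $|x|\ge e^\ell$, call step $k$ *good at $x$* if $\mathcal G_{k,j}$ holds whenever $|j-\log|x||<1$. In that case $g_k(x)=\Phi_k(x)$, and $|\Phi_{k,s}(x)|$ is comparable to $|x|$ for $s\le1$. By (8), a step is bad at $x$ with probability at most $C_M|x|^{-M}$.

In §§3.2–3.4 we assume that all $\bar a_\Lambda<0$. Let $\tau_j$ and $\tilde\tau_j$ be the hitting times of $\{|x|\le e^j\}$ by $X$ and $Y$ respectively.

### 3.2 Excursions

**Lemma 3.** *For $0<p<\kappa$ there are $\beta,K,C>0$ and $\ell\ge1$ such that*
$$\mathbb E_x\int_0^{\tilde\tau_\ell}e^{\beta s}|Y_s|^p\,ds\le C|x|^K.$$

*Proof.* By (4), choose $\beta>0$ with $\mathcal P(p)+2\beta<0$. Take $\ell$ so large that Lemma 1, with $\eta=\beta$, applies to the maps (10). Put $K=K_1+d+p$. For $T<\infty$ let
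$$G(x)=\mathbb E_x\int_0^{\tilde\tau_\ell\wedge T}e^{\beta s}|Y_s|^p\,ds,\qquad\|G\|=\sup_{x\neq0}G(x)/|x|^K.$$
Then $G$ vanishes for $|x|\le e^\ell$ and $G\le C_T|x|^p$, so $\|G\|<\infty$. The constants $C$ below do not depend on $T$ or $\ell$.

For $|x|>e^\ell$, the Markov property gives
$$G(x)\le C|x|^p+e^\beta\,\mathbb EG(\Phi_1x).\tag{11}$$
By Cauchy–Schwarz and (8), the bad event contributes at most $C\|G\|/|x|\le Ce^{-\ell}\|G\|$ to the expectation. Put $Q=1+e^{-\ell}\|G\|$. Then for every $x\ne0$,
$$G(x)\le CQ|x|^p+e^\beta\,\mathbb EG(g_1x).$$

Iterate this inequality, integrate over a band, and apply Lemma 1 to each realization of $(g_k)$. The remainder after $N$ steps tends to zero because $G\le C_T|x|^p$. We obtain, for all $u_*$,
$$\int_{|u-u_*|<1}G\,dm\le CQe^{pu_*}\sum_{N\ge0}e^{(\mathcal P(p)+2\beta)N}\le CQe^{pu_*}.$$

Return to (11). On the good event, $\Phi_1x$ lies in a bounded number of bands near $\log|x|$, and its density there is at most $C|x|^{K_1}$. Since $dx=e^{du}dm$, it follows that $G(x)\le CQ|x|^K$. That is,
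$$\|G\|\le C(1+e^{-\ell}\|G\|).$$
For large $\ell$ this gives $\|G\|\le2C$. Let $T\to\infty$. ∎

### 3.3 Ergodicity and finite moments

By Lemma 3, $Y$ visits $\{|x|\le e^\ell\}$ at arbitrarily large times. By the strong Markov property it spends infinite time in $\{|x|\le e^{\ell+1}\}$. Hence $X$ does not explode.

Lemma 3 also gives $\mathbb E_xe^{\beta\tilde\tau_\ell}\le C\langle x\rangle^K$. By Jensen's inequality, $\mathbb E_x\tilde\tau_i\le Ci$ whenever $i\ge\ell$ and $|x|\le e^{i+1}$. Descending one level at a time gives, for $0\le\alpha<n$ and $j\ge\ell$,
$$\sup_x\mathbb E_x\int_0^{\tau_j}|X_t|^\alpha\,dt\le C\sum_{i\ge j}i\,e^{-(n-\alpha)i}\ \xrightarrow[j\to\infty]{}\ 0.\tag{12}$$

In particular, $t_*=2\sup_x\mathbb E_x\tau_\ell$ is finite, and $\mathbb P_x(\tau_\ell\le t_*)\ge\frac12$ for all $x$. The transition density $p_t(x,y)$ has a positive minimum over $1\le t\le t_*+1$, $|x|\le e^\ell$, $|y|\le1$. So $P_{t_*+1}$ satisfies Doeblin's condition. There is thus a unique invariant probability $\mu$, and
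$$\|\nu_1P_t-\nu_2P_t\|_{TV}\le Ce^{-ct}\|\nu_1-\nu_2\|_{TV}\qquad(t\ge0).\tag{13}$$
The density of $\mu$ is smooth and positive by ellipticity.

The next lemma turns polynomial bounds on averages into uniform pointwise bounds.

**Lemma 4.** *For every $K\geq0$ there is $C_K$ such that, for all measurable $\varphi\ge0$,*
$$\sup_xP_1\varphi(x)\le C_K\sup_x\ \langle x\rangle^{-K}\int_0^1\!\!\int_{B(x,1)}P_t\varphi.$$

*Proof.* By monotone convergence and scaling, assume that $\varphi$ is bounded and that the right-hand supremum is at most 1. By (9), $P_t\varphi\le C\langle x\rangle^{K+K_1}$ for $\frac12\le t\le1$.

Set $t_\ell=0$ and $t_{j+1}=t_j+1/(4j^2)$, so that all $t_j<\frac12$. Let $T$ be the first time $t$ such that, for some $j$, we have $t\in[t_j,t_{j+1})$ and $|X_t|\le e^j$. By (12), $\epsilon_j=4j^2\sup_x\mathbb E_x\tau_j$ tends to zero. The Markov property and Markov's inequality give
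$$\mathbb P_x(T\ge t_j)\le\prod_{\ell\le i<j}\epsilon_i,$$
which decays faster than any exponential in $j$. Therefore $T<\frac12$ almost surely, and
$$P_1\varphi(x)=\mathbb E_x\big[(P_{1-T}\varphi)(X_T)\big]\le C\sum_{j\ge\ell}e^{(K+K_1)j}\prod_{\ell\le i<j}\epsilon_i<\infty.\qquad∎$$

Let $0<p<\kappa$, with $\ell$ and $K$ from Lemma 3. Undoing the time change gives $\mathbb E_x\int_0^{\tau_\ell}|X_t|^{n+p}dt\le C|x|^K$. The number of upcrossings of $[e^\ell,e^{\ell+1}]$ by $|X|$ during $[0,1]$ has bounded mean, because the coefficients are bounded on that annulus. Adding the initial descent and the descents that follow these upcrossings gives
$$\mathbb E_x\int_0^1\langle X_t\rangle^{n+p}dt\le C\langle x\rangle^K.$$
By Lemma 4, $P_1\langle\cdot\rangle^{n+p}$ is bounded. Invariance gives $\mu(\langle\cdot\rangle^{n+p})<\infty$. Writing $P_t=P_{t-1}P_1$ and using (13) gives (2).

### 3.4 The critical moment is infinite

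Suppose $\kappa<\infty$. By (4) there is a basic set with $\mathcal P_\Lambda(\kappa)=0$. Let $\nu$ be the maximizing measure. Then $\nu(a)>0$, since otherwise $\mathcal P(\kappa/2)\ge0$. By Birkhoff's theorem there are $c',C'>0$ such that
$$\Lambda_0=\Big\{\theta\in\Lambda:\int_0^ka(\phi_t\theta)\,dt\ge c'k-C'\text{ for all integers }k\ge0\Big\}$$
has $\nu$-measure at least $\frac12$. Take $r$ from (3).

For $\bar\theta\in\Lambda_0$ put $\bar y_k=f^k(u_*,\bar\theta)$, and let $j_k$ be an integer nearest to $\bar u_{k-1}$. Fix $u_*$ large, independently of $\bar\theta$. By (8), the event $\bigcap_k\mathcal G_{k,j_k}$ has probability at least $\frac12$. On this event the maps $\Phi_k$ satisfy the hypothesis of Lemma 2 with $\beta=\delta c'/2$. Moreover, on this event, a path with $\operatorname{dist}(Y_k,\bar y_k)<r$ for $k\le N$ has $\tilde\tau_0>N+1$ and $|Y_s|\ge ce^{\bar u_N}$ on $[N,N+1]$.

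Let $E_N\subset\Lambda_0$ be a maximal set whose orbits are pairwise more than $2r$ apart at some integer time in $[0,N]$. The shadowing events for distinct points of $E_N$ are disjoint, and the sets in (3) centred on $E_N$ cover $\Lambda_0$. Let $\mathcal B=\{|u-u_*|<1\}$. Lemma 2 and (3) give
$$\int_{\mathcal B}\mathbb E_y\Big[\int_N^{N+1}|Y_s|^\kappa ds;\ \tilde\tau_0>N+1\Big]dm(y)\ge c\sum_{\bar\theta\in E_N}e^{\int_0^N(\kappa a-J)(\phi_t\bar\theta)\,dt}\ge c\,\nu(\Lambda_0).$$
Sum over $N$ and undo the time change:
$$\int_{\mathcal B}\mathbb E_y\int_0^{\tau_0}|X_t|^{n+\kappa}\,dt\,dm(y)=\infty.\tag{14}$$

Let $Q_t$ be the semigroup of $X$ killed at $\tau_0$. Then
$$\mu-\mu Q_1\ge\int_{|x|\le1}\mu(dx)P_1(x,\cdot)\ge c\,m|_{\mathcal B}.$$
For bounded $\varphi\ge0$ and every $T$, telescoping gives
$$c\int_0^T\!\!\int_{\mathcal B}Q_t\varphi\,dm\,dt\le\int_0^T(\mu-\mu Q_1)Q_t\varphi\,dt\le\int_0^1\mu Q_t\varphi\,dt\le\mu(\varphi).$$
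By (14) and monotone convergence, $\mu(|x|^{n+\kappa})=\infty$. This completes the proof of (ii).

### 3.5 Explosion

Suppose $\bar a_\Lambda>0$. By (F3), choose $p<0$ and $\beta>0$ with $\mathcal P_\Lambda(p)+2\beta<0$. Start the chain (10) uniformly on $(u_*-1,u_*+1)\times U_\Lambda$. For a large fixed $\ell$, Lemma 1 gives
$$\mathbb E\sum_ke^{\beta k+p(u_k-u_*)}\le C,$$
with $C$ independent of $u_*$. So with probability at least $\frac12$, we have $u_k\ge u_*-C+ck$ for all $k$.

The probability that, for some $k$, this inequality holds and step $k+1$ is bad at $y_k$ is at most $C\sum_ke^{-u_*-ck}$. This is below $\frac14$ for large $u_*$. With probability at least $\frac14$, then, $Y$ agrees with the chain at all integer times and $|Y_s|\ge ce^{cs}$ for all $s$. On this event $\int_0^\infty\omega(Y_s)^{-1}ds<\infty$.

Thus explosion has positive probability from a set of starting points of positive volume. Since $Y_1$ has a positive density, it has positive probability from every point. This proves (i). ∎

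## 4. Proof of Theorem B

### 4.1 The adjoint diffusion and part (a)

Let $b=z^{n+1}+F$ and $\rho_0=\langle z\rangle^{-2n-2}$. The exponent is chosen for the cancellation
$$\rho_0^{-1}\operatorname{div}(\rho_0z^{n+1})=\frac{2(n+1)\operatorname{Re}z^n}{1+|z|^2}.$$
It implies that $q=\mathcal L^*\rho_0/\rho_0$ satisfies $|q|\le C\langle z\rangle^{n-1}$. For smooth $\varphi$,
$$\mathcal L^*(\rho_0\varphi)=\rho_0(\hat{\mathcal L}+q)\varphi,\qquad\hat{\mathcal L}=\tfrac{\sigma^2}2\Delta+(-b+\sigma^2\nabla\log\rho_0)\cdot\nabla.\tag{15}$$
The diffusion $\hat Z$ generated by $\hat{\mathcal L}$ has leading drift $-z^{n+1}$, which is a rotated copy of $z^{n+1}$. So Theorem A(ii) and (12) apply to $\hat Z$ as well as to $Z$.

We claim that $\sup_z\mathbb E_z\int_0^t|q(\hat Z_s)|\,ds\to0$ as $t\to0$. Fix $j$. Time spent in $\{|z|\le e^{j+1}\}$ contributes at most $C_jt$. All other times belong to the initial descent to radius $e^j$, or to a descent following an upcrossing of $[e^j,e^{j+1}]$. For small $t$, the mean number of such descents begun by time $t$ is at most 2. By (12) with $\alpha=n-1$, each contributes arbitrarily little when $j$ is large. This proves the claim.

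Khasminskii's lemma states that if this supremum is $\alpha<1$, then $\sup_z\mathbb E_z\exp\int_0^t|q(\hat Z_s)|ds\le(1-\alpha)^{-1}$. With the Markov property it gives
$$\epsilon(t):=\sup_z\mathbb E_ze^{\int_0^t|q(\hat Z_s)|ds}-1<\infty\ \text{ for all }t,\qquad\lim_{t\to0}\epsilon(t)=0.\tag{16}$$

Apply (15) and the Feynman–Kac formula to the Dirichlet problems in a disc, and let the radius increase to infinity. Neither process explodes, so for $\varphi\ge0$ and $t\le1$,
$$\int\rho_0\,P_t\varphi=\int\rho_0(z)\varphi(z)\,\mathbb E_ze^{\int_0^tq(\hat Z_s)ds}\,dz\le C\int\rho_0\varphi.$$
Lemma 4 with $K=2n+2$ gives $\sup P_1\varphi\le C\int\rho_0\varphi$. Therefore
$$p_1(x,z)\le C\rho_0(z)\quad\text{for all }x,z.\tag{17}$$

By invariance, the ratio $\mathsf h=\rho/\rho_0$ is bounded. It solves $(\hat{\mathcal L}+q)\mathsf h=0$. By (16), the local martingale $e^{\int_0^tq(\hat Z_s)ds}\mathsf h(\hat Z_t)$ is a martingale.

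Uniformly in the starting point, with probability at least $\frac12$ both $|\hat Z_1|$ and $\int_0^1|q(\hat Z_s)|ds$ are below a fixed constant. Since $\mathsf h$ is positive and continuous, the martingale identity at time 1 gives $\inf\mathsf h>0$. Finally, (13) and (17) give, for $t\ge1$,
$$|p_t(x,z)-\rho(z)|\le C\|P_{t-1}(x,\cdot)-\mu\|_{TV}\,\rho_0(z)\le Ce^{-ct}\rho(z).$$
This proves (a). Optional stopping also gives, for every stopping time $T\le t$,
$$|\mathsf h(z)-\mathbb E_z\mathsf h(\hat Z_T)|\le C\epsilon(t).\tag{18}$$

### 4.2 Limits inside sectors

Let $\Sigma_j=\{re^{i\theta}:r>0,\ |\theta-2\pi j/n|<\pi/n\}$. The map $z\mapsto z^{-n}$ takes $\Sigma_j$ bijectively onto the slit plane $\mathbb C\setminus(-\infty,0]$.

**Lemma 5.** *Let $dV=(-V^{n+1}+e(V))\,dt+\sigma\,dW$, where $|e|\le C\langle z\rangle^n$ and $|De|\le C\langle z\rangle^{n-1}$. Put*
$$w_s=(V_s-\sigma W_s)^{-n},\qquad\mathcal E_t=\Big\{\sup_{s\le t}|\sigma W_s|\le1\Big\}.$$
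*For each $\vartheta>0$ there is $t_0>0$ with the following property. If $t\le t_0$, $0<|w_0|\le t_0$ and $|\arg w_0|\le\pi-\vartheta$, then on $\mathcal E_t$, for $s\le t$,*
$$|w_s-w_0-ns|\le Cs(|w_0|+s)^{1/n},\qquad|w_s|\ge c(|w_0|+s).\tag{19}$$
*If two such solutions have the same noise, start in the same $\Sigma_j$, and satisfy $|w_0|,|w_0'|\le\varepsilon\le t/4$, then $|V_t-V_t'|\le C_t\varepsilon$ on $\mathcal E_t$.*

*Proof.* On $\mathcal E_t$, the process $U=V-\sigma W$ solves $\dot U=-U^{n+1}+e_s(U)$, where $e_s$ satisfies bounds of the same form as $e$. So, in the slit unit disc,
$$\dot w=n+\tilde e_s(w),\qquad|\tilde e_s|\le C|w|^{1/n},\qquad|D\tilde e_s|\le C|w|^{1/n-1}.$$
Until $w$ leaves this domain, $|w_s|\le|w_0|+Cs$. This gives the first bound in (19). The distance from $w_0+ns$ to the slit is at least $c_\vartheta(|w_0|+s)$. For small $t_0$, therefore, $w$ does not leave the domain and the second bound holds.

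For $4\varepsilon\le s\le t$, both $w_s$ and $w_s'$ lie in the disc $|w-ns|\le s/2$. There $\tilde e_s$ has Lipschitz constant $Cs^{1/n-1}$, which is integrable at zero. Gronwall's inequality gives $|w_t-w_t'|\le C\varepsilon$. Inverting $z\mapsto z^{-n}$ on that disc finishes the proof. ∎

Apply the lemma to $\hat Z$, with starting points $z,z'\to\infty$ in a closed subsector of $\Sigma_j$. On $\mathcal E_t$, the two positions at time $t$ lie in a compact set depending only on $t$, and their distance tends to zero. By (18),
$$\limsup|\mathsf h(z)-\mathsf h(z')|\le C\epsilon(t)+C\,\mathbb P(\mathcal E_t^c).$$
Let $t\to0$. It follows that $\mathsf h$ tends to a constant $c_j>0$ at infinity, uniformly in closed subsectors of $\Sigma_j$.

### 4.3 The boundary layers and part (b)

In the coordinates $(s,\theta)$, $s=1/r$, the field $r^{-n}b$ extends smoothly across $s=0$:
$$\dot s=-s\cos n\theta+O(s^2),\qquad\dot\theta=\sin n\theta+O(s).$$
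The point $(0,(2j+1)\pi/n)$ is a saddle with eigenvalues $1$ and $-n$. Its unstable manifold is a smooth graph over $s$. This graph defines $\Theta_j(r)$.

Put $\xi=\theta-\Theta_j(r)$, $\zeta=r^{1+n/2}\xi$ and $\mathcal K=r^{-n}\hat{\mathcal L}$. The curve $\xi=0$ is invariant, so $r^{-n}b\cdot\nabla\xi=(-n+O(|\xi|+r^{-1}))\xi$. Consequently
$$\mathcal K\zeta=\Big(\frac{3n+2}2+O(|\xi|+r^{-1})\Big)\zeta+O(r^{-1-n/2}),\qquad r^{-n}|\nabla\zeta|^2=1+O(|\xi|+r^{-1}).\tag{20}$$

Fix a small $\vartheta>0$. Outside $|\xi|<\vartheta$, the formula in (b) follows from §4.2. So start $\hat Z$ at a point $z$ with $|\xi|<\vartheta$ and $|z|=r_0\to\infty$. Let $T$ be its exit time from
$$D=\{|\xi|<\vartheta,\ r>\sqrt{r_0}\}.$$
All limits below are uniform in $z$.

By (12), $T\to0$ in probability. In $D$ we have $\mathcal Kr^{-1}\le0$, so the probability of exit through $r=\sqrt{r_0}$ is at most $r_0^{-1/2}$. Apply (18) to $T\wedge t$, use §4.2, and then let $t\to0$. This gives
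$$\mathsf h(z)=c_j+(c_{j+1}-c_j)\,\mathbb P_z(\xi_T=\vartheta)+o(1).\tag{21}$$

Exit probabilities are unchanged by a time change, so we compute this one with $\mathcal K$. By (20) there is a fixed $M_0$ with $\mathcal K|\zeta|^{-1}\le0$ in $D\cap\{|\zeta|\ge M_0\}$. So once $|\zeta|\ge M>M_0$, the sign of $\zeta$ changes before exit from $D$ with probability at most $M_0/M$.

The function $H(\zeta)=\mathcal N(\sqrt{3n+2}\,\zeta/\sigma)$ solves $\sigma^2H''+(3n+2)\zeta H'=0$. On $D\cap\{|\zeta|\le M\}$ we have $|\xi|+r^{-1}=o(1)$. There (20) gives
$$\mathcal KH(\zeta)=o(1),\qquad\mathcal K\zeta^2\ge\sigma^2/2.$$
The second bound shows that the mean exit time from this set is at most $2M^2/\sigma^2$. By the first, for a start in this set, the mean of $H(\zeta)$ at exit is $H(\zeta(z))+o(1)$. Combining this with the previous paragraph,
$$|\mathbb P_z(\xi_T=\vartheta)-H(\zeta(z))|\le C\big(1-H(M)+M_0/M\big)+o(1).$$
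Let $M\to\infty$ and substitute in (21). This proves the density formula. Integrating it gives the tail of $\mu$.

### 4.4 Spikes and part (c)

**The exponential law.** We use the usual loss-of-memory argument, as in [19]. Put $G_R(t)=\mathbb P_0(T_R>t)$.

For fixed $s$, non-explosion gives $\mathbb P_z(T_R\le s)\downarrow0$. This probability is upper semicontinuous in $z$, so the convergence is locally uniform by Dini's theorem. For $t\ge s$, (13) gives
$$|\mathbb P_z(T_R>t)-\mathbb P_\mu(T_R>t-s)|\le\mathbb P_z(T_R\le s)+Ce^{-cs}.$$
Letting $R\to\infty$ and then $s\to\infty$, we get
$$\sup_{t\geq0}|\mathbb P_z(T_R>t)-G_R(t)|\to0\quad\text{locally uniformly in }z.\tag{22}$$
The laws $P_t(0,\cdot)$, $t\ge0$, are tight. So (22) and the Markov property give $G_R(t+s)=G_R(t)G_R(s)+o(1)$, uniformly in $s,t$.

Let $\beta_R=\inf\{t:G_R(t)\le1/e\}$, which tends to infinity. Then
$$G_R(\beta_R)\le1/e\le G_R(\beta_R-1)=G_R(\beta_R)+o(1).$$
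Hence $G_R(t\beta_R)\to e^{-t}$, first for rational $t$ and then for all $t$ by monotonicity.

The laws $P_1(z,\cdot)$, $z\in\mathbb C$, are also tight. So $\sup_z\mathbb P_z(T_R>1+\beta_R)\le\frac12$ for large $R$, and $T_R/\beta_R$ has uniform exponential tails. Thus $T_R/\beta_R$ converges in law to a standard exponential, and its mean tends to 1, locally uniformly in $z$.

By (13), the hitting time of $\{|z|\le r_*\}$ has uniformly bounded mean. The strong Markov property at the times $S^i$ now gives the statements about the gaps, with $\beta_R$ in place of $R^n/\lambda$. It remains to identify $\beta_R$.

**The rate.** Call $t$ a *last exit* if $|Z_t|=R$ and, after time $t$, the path reaches radius $r_*$ before it is again in $\{|z|\ge R\}$. Let $N_t$ count the last exits in $(0,t]$. By stationarity, $\mathbb E_\mu N_t=\lambda_Rt$ for some $\lambda_R$.

The number $N_t$ differs by at most one from $\#\{i\ge1:S^i\le t\}$. For $i\ge1$, the conditional mean of $S^{i+1}-S^i$ given the past is uniformly $\beta_R(1+o(1))$. Also $\sup_z\mathbb E_zS^1<\infty$ for fixed $R$, which bounds the mean overshoot past $t$. Sum the increments up to the first $S^i>t$, take expectations, and let $t\to\infty$. This gives $\lambda_R\beta_R\to1$.

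Now take $t=R^{-n}$ and substitute $z=Rx$:
$$R^n\lambda_R=\int R^{2n+2}\rho(Rx)\;\mathbb E_{Rx}N_{R^{-n}}\,dx.\tag{23}$$

Fix a small $c_*>0$. During time $R^{-n}$, in the disc of radius $2c_*R$, the drift moves the path by at most $c_*R/2$. To reach radius $R$ in this time from $|z|\le c_*R$, the noise must therefore move it by at least $c_*R/2$. This has probability at most $Ce^{-cR}$. Each further last exit needs another such passage. For large $R$ it follows that
$$\sup_{|z|\le c_*R}\mathbb E_zN_{R^{-n}}+\sup_z\mathbb E_z(N_{R^{-n}}-1)^+\le Ce^{-cR}.$$
So the region $|x|\le c_*$ contributes $o(1)$ to (23). Elsewhere the integrand is at most $C|x|^{-2n-2}$, by (a).

Fix $x$ with $w=x^{-n}\notin\mathbb R$, and start $Z$ at $Rx$. Lemma 5 applies to $e^{i\pi/n}Z$. By (19),
$$R^n(Z_{sR^{-n}})^{-n}\to w-ns$$
in probability, locally uniformly in $s\ge0$.

The second bound in (19) rules out later returns. On $\mathcal E_t$ it gives $|Z|<R$ throughout $[MR^{-n},t]$, for some $M=M(w)$, and it puts $Z_t$ in a compact set independent of $R$. From that set, the probability of reaching radius $R$ before $\{|z|\le r_*\}$ tends to zero. Finally, $\mathbb P(\mathcal E_t)\to1$ as $t\to0$.

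Thus, for almost every $x$, we have $\mathbb E_{Rx}N_{R^{-n}}\to\mathbf 1_{\mathcal D}(x^{-n})$. Here $\mathcal D$ is the set of $w$ for which $s\mapsto w-ns$ leaves the unit disc at a time in $(0,1)$. This set has height 2 and horizontal sections of length $n$, so its area is $2n$.

On each $\Sigma_j$, the area elements satisfy $|x|^{-2n-2}dx=n^{-2}dw$. Dominated convergence in (23), together with §4.2, gives
$$R^n\lambda_R\to\sum_jc_j\,\frac{2n}{n^2}=\lambda.$$
Hence $\beta_R\sim R^n/\lambda$, which completes the proof of Theorem B. ∎
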